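\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B_K}
\newcommand{\WW}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\delv}{\partial_v}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\fo}{\mathring f}

\begin{document}

\begin{center}
{\LARGE\bfseries Generic uniqueness of the optimal magnetic control\\[1mm] of a Vlasov-Poisson plasma\\[2mm] on arbitrary time intervals}
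\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider Knopf's problem of steering a Vlasov-Poisson plasma towards a target distribution by an external magnetic field. He proved uniqueness among interior points of the admissible set when the final time is small compared to the regularization parameter. We remove both restrictions for generic data. For all values of the parameters there is an open and dense set of data in which almost every target has exactly one optimal control. The cost grows quadratically away from this control, and the control is Lipschitz stable with respect to the target. Some targets have to be excluded, whatever the parameters. The main tool is an estimate that detects a time dependent magnetic field from the final state of a dilute cloud of fast particles.
\end{abstract}

\section{Introduction}

A collisionless plasma in an external magnetic field $B=B(t,x)$ is modelled by the three dimensional Vlasov-Poisson system
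\begin{equation}\label{VP}
\begin{cases}
\partial_t f+v\cdot\partial_x f+(E_f+v\times B)\cdot\delv f=0,\qquad f|_{t=0}=\fo,\\[2mm]
\displaystyle E_f(t,x)=\iint\frac{x-y}{|x-y|^3}\,f(t,y,w)\dd w\dd y.
\end{cases}
\end{equation}
The unknown $f=f(t,x,v)\ge0$ is the density of charge in phase space and $E_f$ is the electric field of this charge. For $B=0$, global classical solutions are due to K.~Pfaffelmoser \cite{pfaffelmoser}, P.-L.~Lions and B.~Perthame \cite{lions-perthame} and J.~Schaeffer \cite{schaeffer}. P.~Knopf \cite{knopf} constructed a unique strong solution $f_B$ for every field in the ball
\[
\BB=\big\{B \;\big|\; \|B\|_{L^2(0,T;W^{2,\beta})}+\|B\|_{L^2(0,T;H^1)}\le K\big\},\qquad \beta>3.
\]
For data $\fo,f_d\in C^2_c(\RR^6)$ he then studied the problem
\begin{equation}\label{OP}
\text{Minimize}\;\; J(B)=\frac12\|f_B(T)-f_d\|_{L^2(\RR^6)}^2+\frac\lambda2\|D_xB\|_{L^2(]0,T[\times\RR^3)}^2\quad\text{s.t. }B\in\BB.
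\end{equation}
He showed that a minimizer exists and derived optimality conditions. His final result \cite[Thm.\,35, Cor.\,36]{knopf} says that the interior of $\BB$ contains at most one local minimizer if $T/\lambda$ is small. P.~Knopf and J.~Weber \cite{knopf-weber} obtained uniqueness on small time intervals for fields generated by finitely many coils. For recent numerical work on magnetic control see \cite{albi}.

Both hypotheses of the uniqueness result are restrictive. Accurate tracking calls for small $\lambda$. Moreover, an interior minimizer is the Newtonian potential of a compactly supported function. It can only be square integrable if the integral of this function over $\RR^3$ vanishes at almost every time.

In this paper $T,\lambda,K>0$ are arbitrary, and minimizers may lie anywhere in $\BB$. We will prove the following:
\begin{itemize}
\item \textit{Generic uniqueness} (Theorem \ref{MAIN}). There is an open and dense set of data $(\fo,f_d)$ in which, for almost every target, problem \eqref{OP} has exactly one minimizer $\bar B$, and
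\[
J(B)\ge J(\bar B)+c\,\|D_x(B-\bar B)\|_{L^2}^2\quad\text{for all }B\in\BB .
\]
Here ``almost every'' refers to Lebesgue measure on suitable finite dimensional families of targets.
\item \textit{Prescribed initial data} (Theorem \ref{EVERY}). If the two norms in the constraint carry weights, then for every $\fo$ and almost every choice of the weights the minimizer is unique for almost every target.
\item \textit{Necessity of an exceptional set} (Theorem \ref{NONU}). For every $\fo\ne0$ and all $T,\lambda,K$ some smooth target has more than one minimizer.
\end{itemize}
One would like to have the first conclusion for every $\fo$, with only the target perturbed. We do not prove this. Our density argument enlarges the support of $\fo$, and the second result does not single out the particular weights in $\BB$. Local minimizers that are not global are not treated either.

Deducing generic uniqueness from the differentiability of a value function is a classical idea, see J.~Baranger and R.~Temam \cite{baranger-temam} and I.~Ekeland and G.~Lebourg \cite{ekeland-lebourg}. For recent results on ordinary differential equations see \cite{bressan}. Applied to \eqref{OP}, this idea only gives uniqueness of the optimal \textit{final state}. The difficulty is that two optimal fields might lead to the same final state. Solving the optimality system backwards does not exclude this, because the constraint is nonlocal in time and its multipliers are not known from the final state.

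We overcome this by adding a dilute cloud of fast particles to $\fo$. Their final distribution records the X-ray transform of $B(t,\cdot)$ at all times $t$. The appearance of the X-ray transform at high speed goes back to R.~G.~Novikov \cite{novikov}, and to A.~Jollivet \cite{jollivet} for static magnetic fields with pointwise decay. We need a Lipschitz type estimate for time dependent fields that is uniform on $\BB$. It combines a dispersion argument in the spirit of C.~Bardos and P.~Degond \cite{bardos-degond} with maximal functions as used by G.~Crippa and C.~De~Lellis \cite{crippa-delellis}. The third result adapts the convexity argument of C.~Christof and D.~Hafemeyer \cite{christof-hafemeyer}, who vary a desired control along with the target. An example of nonuniqueness for an elliptic problem was given by D.~Pighin \cite{pighin}.

\section{Notation and preliminaries}

We write $z=(x,v)$ and $Q_T=\,]0,T[\times\RR^3$. The norm and the scalar product of $L^2(\RR^6)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The spaces of fields are
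\[
\WW=L^2(0,T;W^{2,\beta}),\quad \HH=L^2(0,T;H^1),\quad \VV=\WW\cap\HH,\quad \EE=L^2(0,T;\dot H^1),
\]
with $\|\cdot\|_\VV=\|\cdot\|_\WW+\|\cdot\|_\HH$. The norm of $W^{2,\beta}$ is $(\sum_{|\alpha|\le2}\|D^\alpha b\|_{L^\beta}^\beta)^{1/\beta}$. The space $\dot H^1\subset L^6(\RR^3;\RR^3)$ carries the norm $|b|_1=\|D_xb\|_{L^2}$. Thus $\BB$ is a weakly compact ball in $\VV$, and $\VV$ is dense in the Hilbert space $\EE$. A \textit{minimizer} is always a global one.

Let $\DD$ be the set of \textbf{data} $d=(\fo,f_d)\in C_c^2(\RR^6)^2$ with $\fo\ge0$. A subset of $\DD$ is \textit{bounded} if it is bounded in $C^2_b$ and all supports lie in one ball. We write $d_n\to d$ if the sequence is bounded and converges in $C^2_b$. A set is \textit{open} if its complement is closed under this convergence. We abbreviate
\begin{gather*}
S(B)=f_B(T),\qquad \LL_B=\partial_t+v\cdot\partial_x+(E_{f_B}+v\times B)\cdot\delv,\\
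\Phi_{\varphi,\gamma}(x)=-\iint\frac{x-y}{|x-y|^3}\cdot\delv\varphi(y,w)\,\gamma(y,w)\dd w\dd y .
\end{gather*}

\begin{proposition}[{\cite[Thm.\,13, Thm.\,27]{knopf}}]\label{KN}
Let $d\in\DD$. There are $R,C>0$ and a function $\chi\in C^2_c(\RR^6)$ with $\chi=1$ for $|z|\le R$ such that the following holds for all $B\in\mathbb B_{2K}$.
\begin{itemize}
\item[\textnormal{(a)}] Problem \eqref{VP} has a solution $f_B$ that vanishes for $|z|\ge R$ and satisfies $\|f_B(t)\|=\|\fo\|$. Its norm in $C([0,T];C^1_b)\cap W^{1,2}(0,T;C_b)\cap L^\infty(0,T;W^{2,\beta})$ is at most $C$.
\item[\textnormal{(b)}] The costate equation $\LL_Bg=\chi\,\Phi_{f_B,g}$, $g(T)=S(B)-f_d$ has a solution $g_B$ that vanishes for $|z|\ge C$. Its norm in $C([0,T];C^1_b)\cap W^{1,2}(0,T;C_b)$ is at most $C$.
\end{itemize}
Both solutions are unique among bounded, compactly supported functions of class $H^1$.
\end{proposition}

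The data enter the proofs in \cite{knopf} only through their $C^2_b$-norms and the radii of their supports. Hence $R$, $C$ and $\chi$ can be chosen uniformly on bounded subsets of $\DD$. Unless stated otherwise, constants denoted by $C$ are uniform on such subsets too.

For functions supported in a fixed ball, the standard estimates for singular and fractional integrals \cite{stein} give
\begin{equation}\label{POT}
\|E_\varphi\|_{H^1}\le C\|\varphi\|,\qquad \|E_\varphi\|_\infty\le C\|\varphi\|_\infty,\qquad \|\Phi_{\varphi,\gamma}\|_{L^2}\le C\|\delv\varphi\|_\infty\|\gamma\| .
\end{equation}
Also $\Phi_{\varphi,\gamma}=-\Phi_{\gamma,\varphi}$. The fields $E_{f_B}$ and $B$ belong to $L^2(0,T;C^1_b)$. Therefore $\LL_B$ has a measure preserving characteristic flow, along which $f_B$ is constant. Every compactly supported $u\in H^1(]0,T[\times\RR^6)$ satisfies
\begin{equation}\label{EN}
\big|\,\|u(t)\|-\|u(s)\|\,\big|\le\int_s^t\|\LL_Bu(\tau)\|\dd\tau,\qquad s\le t.
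\end{equation}
We will also need a variant of Gronwall's lemma.

\begin{lemma}\label{VOL}
Let $0\le h\in L^2(0,T)$ and suppose that $\int_t^Th^2\le c\,\big(\alpha^2+(\int_t^Th)^2\big)$ for all $t$. Then $\int_0^Th^2\le c'\alpha^2$, where $c'$ depends only on $c$ and $T$.
\end{lemma}

\begin{proof}
Put $e(t)=\int_t^Th^2$ and $p(t)=\int_t^Th$. Then $p^2\le Te$, and $p(t)^2=2\int_t^Thp\le \frac{e(t)}{2c}+2c\int_t^Tp^2$. Hence $e(t)\le2c\alpha^2+4c^2T\int_t^Te$, and Gronwall's lemma applies.
\end{proof}

\section{Difference quotients of the field-state operator}

For $B,B'\in\mathbb B_{2K}$ and $H\in\EE$ we consider the linear problem
\begin{equation}\label{U}
\LL_Bu=-(E_u+v\times H)\cdot\delv f_{B'},\qquad u(0)=0 .
\end{equation}
Solutions are required to lie in $H^1(]0,T[\times\RR^6)$ and to vanish for $|z|\ge R$. If $H=B'-B$, then $u=f_{B'}-f_B$ is a solution.

\begin{lemma}\label{EST}
\begin{itemize}
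\item[\textnormal{(a)}] Problem \eqref{U} has at most one solution. It satisfies
\[
\|u(s)\|\le C\|u(t)\|+C\Big|\int_s^t|H(\tau)|_1\dd\tau\Big|,\qquad s,t\in[0,T].
\]
\item[\textnormal{(b)}] If $H=B'-B$, then $\|u\|_{L^\infty(0,T;H^1)}+\|\partial_tu\|_{L^2(0,T;L^2)}\le C\|H\|_\EE$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\delv f_{B'}(t)$ is bounded in $L^\infty\cap W^{1,3}$ and has compact support. By \eqref{POT}, the embedding $\dot H^1\subset L^6$ and H\"older's inequality, the right-hand side of \eqref{U} has $H^1(\RR^6)$-norm at most $C(\|u(t)\|+|H(t)|_1)$. Now \eqref{EN} and Gronwall's lemma give (a).

In case (b) we have $u\in L^\infty(0,T;H^2)$, so we may differentiate \eqref{U} with respect to $z$. This yields
\[
\|\LL_B\partial_zu\|\le C(1+\|B(t)\|_{C^1_b})\|\partial_zu\|+C(\|u\|+|H|_1).
\]
The bound on $\partial_zu$ follows from \eqref{EN}, and the bound on $\partial_tu$ from the equation.
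\end{proof}

For the expansion of the cost functional we define
\[
j_B=\int v\times\delv f_B\;g_B\dd v,\qquad q_B(H,u)=\int_0^T\!\!\int u\,(E_u+v\times H)\cdot\delv g_B\dd z\dd t .
\]

\begin{lemma}\label{EXP}
Let $B,B'\in\mathbb B_{2K}$, $H=B'-B$ and $u=f_{B'}-f_B$. Then
\[
J(B')-J(B)=J'(B)[H]+\mathcal R(B,B'),
\]
where
\[
J'(B)[H]=\lambda\langle B,H\rangle_\EE+\int_{Q_T}j_B\cdot H,\qquad
\mathcal R(B,B')=\frac\lambda2\|H\|_\EE^2+\frac12\|u(T)\|^2+q_B(H,u).
\]
Moreover, $|\mathcal R(B,B')|\le C\|H\|_\EE^2$.
\end{lemma}

\begin{proof}
By Fubini's theorem, $\int g_B\,E_u\cdot\delv f_B\dd z=\int\Phi_{f_B,g_B}\,u\dd z$. Insert $f_{B'}=f_B+u$ in \eqref{U} and use the costate equation. After an integration by parts in $v$,
\[
\frac{\mathrm d}{\mathrm dt}\langle g_B,u\rangle=\int j_B\cdot H\dd x+\int u\,(E_u+v\times H)\cdot\delv g_B\dd z .
\]
Integration in time gives $\langle S(B)-f_d,u(T)\rangle=\int_{Q_T}j_B\cdot H+q_B(H,u)$. It remains to expand the two squares in $J$. The bound follows from Lemma \ref{EST}.
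\end{proof}

\begin{lemma}\label{COMP}
Let $d_n\to d$, and let $B_n\wto B$ and $B_n'\wto B'$ in $\mathbb B_{2K}$. Denote by $f_n,g_n,j_n,q_n$ the objects belonging to $(d_n,B_n)$ and by $f_n'$ the state of $(d_n,B'_n)$.
\begin{itemize}
\item[\textnormal{(a)}] $f_n\to f_B$ uniformly and $j_n\to j_B$ in $\EE^*$.
\item[\textnormal{(b)}] Suppose that $\sigma_n=\|B_n'-B_n\|_\EE>0$ and $H_n=(B'_n-B_n)/\sigma_n\wto H$ in $\EE$. Then $u_n=(f_n'-f_n)/\sigma_n$ converges in $C([0,T];L^2)$ to the solution $u$ of \eqref{U}, and $q_n(H_n,u_n)\to q_B(H,u)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition \ref{KN}, Lemma \ref{EST} and the Arzel\`a-Ascoli theorem, a subsequence of $(f_n,f_n',g_n)$ converges uniformly and a subsequence of $(u_n)$ converges in $C([0,T];L^2)$. Write the equations in divergence form. Then every product pairs a weakly convergent factor with a strongly convergent one, so the limits solve the limit equations. By uniqueness the whole sequences converge.

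The functions $j_n(t)$ and $\int u_n\,v\times\delv g_n\dd v\,(t)$ are uniformly bounded in $L^2(\RR^3)$ and supported in a fixed ball. For every $t$ they converge weakly in $L^2$, hence strongly in the dual of $\dot H^1$. By dominated convergence they converge strongly in $\EE^*$. This proves (a) and handles the part of $q_n$ that contains $H_n$. The other part converges because $u_nE_{u_n}\to uE_u$ in $L^1$ and $\delv g_n\to\delv g_B$ weakly-* in $L^\infty$.
\end{proof}

In particular, $S(\BB)$ is compact in $L^2(\RR^6)$, and $J$ attains its minimum on every weakly closed subset of $\BB$. For $B\in\BB$ and $H\in\VV$, the quotient $(f_{B+sH}-f_B)/s$ converges as $s\to0$ to the solution $U_BH$ of \eqref{U} with $B'=B$. The bound of Lemma \ref{EST}(b) passes to this limit. By density, $U_BH$ is therefore defined for all $H\in\EE$.

We will have to compare data whose supports are not uniformly bounded. For this purpose we measure the distance of two data by their effect on the control problem. Objects that belong to $\tilde d$ carry a tilde.

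\begin{definition}
For $d,\tilde d\in\DD$ let $\Delta(d,\tilde d)$ be the supremum of
\[
\|f_B-\tilde f_B\|_\infty+|J(B)-\tilde J(B)|+\|j_B-\tilde j_B\|_{\EE^*}
+\frac{\|u-\tilde u\|_{C([0,T];L^2)}}{\sigma}+\frac{|\mathcal R(B,B')-\tilde{\mathcal R}(B,B')|}{\sigma^2}
\]
over all $B\neq B'$ in $\BB$. Here $u=f_{B'}-f_B$ and $\sigma=\|B'-B\|_\EE$.
\end{definition}

Clearly $\Delta$ is finite, symmetric and satisfies the triangle inequality.

\begin{corollary}\label{DEL}
\begin{itemize}
\item[\textnormal{(a)}] If $d_n\to d$, then $\Delta(d_n,d)\to0$.
\item[\textnormal{(b)}] For fixed $d$, the quotients $(S(B')-S(B))/\|B'-B\|_\EE$ with $B\ne B'$ in $\BB$ form a relatively compact subset of $L^2(\RR^6)$.
\end{itemize}
\end{corollary}

\begin{proof}
Any sequence of pairs $B_n\ne B_n'$ has a subsequence along which $B_n$, $B_n'$ and $H_n$ converge weakly. Lemma \ref{COMP} gives (b) at once. It also shows that the sequence $(d_n)$ and the constant sequence $d$ produce the same limits, which is (a).
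\end{proof}

\section{Properties of optimal fields}

The next lemma is stated for the weighted constraint that will be used in Section \ref{SECEV}. For $\kappa>0$ let
\[
N_\kappa(B)=\|B\|_\WW+\kappa\|B\|_\HH,\qquad \mathbb B_{K,\kappa}=\{B\in\VV\mid N_\kappa(B)\le K\}.
\]
Thus $\BB=\mathbb B_{K,1}$.

\begin{lemma}\label{MULT}
Let $B$ minimize $J$ on $\mathbb B_{K,\kappa}$, and put $\mu=\sup\{-J'(B)[X]\mid N_\kappa(X)\le1\}$.
\begin{itemize}
\item[\textnormal{(a)}] $J'(B)[B]=-\mu K$, and $\mu>0$ implies $N_\kappa(B)=K$. Moreover, $B$ minimizes $J'(B)[\,\cdot\,]+\mu N_\kappa$ on $\VV$.
\item[\textnormal{(b)}] Let $\kappa=1$, $\mu>0$, $B'\in\BB$ and $H=B'-B$. If $H^\perp$ is the component of $H$ that is orthogonal to $B$ in $\HH$, then
\[
J'(B)[H]\ge\frac{\mu}{2K}\|H^\perp\|_\HH^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{EXP} and convexity of the ball, $B$ minimizes the linear functional $J'(B)$ on $\mathbb B_{K,\kappa}$. Hence $-\mu K=J'(B)[B]\ge-\mu N_\kappa(B)\ge-\mu K$. As $J'(B)[\,\cdot\,]+\mu N_\kappa\ge0$ on $\VV$, this proves (a).

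For (b) let $\hat B=B/\|B\|_\HH$. Differentiate the functional in (a) at $B$ in the direction $H$. Since $\|\cdot\|_\WW$ is convex,
\[
0\le J'(B)[H]+\mu\big(\|B'\|_\WW-\|B\|_\WW+\langle\hat B,H\rangle_\HH\big).
\]
Since $\|B'\|_\VV\le\|B\|_\VV$, it follows that $J'(B)[H]\ge\mu\big(\|B'\|_\HH-\langle\hat B,B'\rangle_\HH\big)$. Finally, $\|B'\|_\HH^2-\langle\hat B,B'\rangle_\HH^2=\|H^\perp\|_\HH^2$ and $\|B'\|_\HH\le K$.
\end{proof}

When the multiplier $\mu$ vanishes, we use a backward uniqueness property instead.

\begin{lemma}\label{JAC}
Let $B$ minimize $J$ on $\BB$ and suppose that $J'(B)=0$. Let $H\in\EE$ and $u=U_BH$. If $u(T)=0$ and $\frac\lambda2\|H\|_\EE^2+q_B(H,u)\le0$, then $H=0$.
\end{lemma}

\begin{proof}
Consider the bounded quadratic form
\[
\mathcal Q(X)=\frac\lambda2\|X\|_\EE^2+\frac12\|U_BX(T)\|^2+q_B(X,U_BX),\qquad X\in\EE.
\]
By Lemmas \ref{EXP} and \ref{COMP}, $\mathcal Q(X)\ge0$ whenever $B+sX\in\BB$ for small $s>0$. The norm of $\VV$ is G\^ateaux differentiable away from zero. So this applies to $X$ or to $-X$ for all $X\in\VV$ outside a closed hyperplane. By density, $\mathcal Q\ge0$ on $\EE$. Since $\mathcal Q(H)\le0$, the bilinear form of $\mathcal Q$ vanishes on $(H,X)$ for every $X$.

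Take $X=H\mathbf 1_{[t,T]}$ and $w=U_BX$. By Lemma \ref{EST}(a), $w$ vanishes on $[0,t]$, and $\|u(s)\|+\|w(s)\|\le C\int_t^T|H|_1$ for $s\ge t$. For $u$ we have used $u(T)=0$. Therefore
\[
\lambda\int_t^T|H|_1^2=-\int_t^T\!\!\int\big[w\,(E_u+v\times H)+u\,(E_w+v\times H)\big]\cdot\delv g_B\dd z\dd s\le C\Big(\int_t^T|H|_1\Big)^2 .
\]
Lemma \ref{VOL} with $\alpha=0$ gives $H=0$.
\end{proof}

We now introduce the data for which an optimal field is determined, in a stable way, by its final state.

\begin{definition}\label{REG}
A datum $d$ is \textbf{regular} if there are $\delta,\Lambda>0$ with the following property. For every $\tilde d\in\DD$ with $\Delta(\tilde d,d)<\delta$, every minimizer $B$ of $\tilde J$ on $\BB$ and every $B'\in\BB$,
\begin{equation}\label{OBS}
\|B'-B\|_\EE^2\le\Lambda\Big(\tilde J(B')-\tilde J(B)+\|\tilde S(B')-\tilde S(B)\|^2\Big).
\end{equation}
The set of regular data is denoted by $\OO$.
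\end{definition}

By the triangle inequality and Corollary \ref{DEL}(a), $\OO$ is open. If \eqref{OBS} fails, the following proposition produces a nonzero direction in which it fails.

\begin{proposition}\label{DEG}
Suppose that $\Delta(d_n,d)\to0$, and let $J_n$ and $S_n$ belong to $d_n$. Let $B_n$ minimize $J_n$ on $\BB$. Let $B_n'\in\BB$ satisfy $\sigma_n=\|B_n'-B_n\|_\EE>0$ and
\[
J_n(B_n')-J_n(B_n)+\|S_n(B_n')-S_n(B_n)\|^2=o(\sigma_n^2).
\]
Then a subsequence of $H_n=(B_n'-B_n)/\sigma_n$ converges weakly in $\HH$ to some $H\neq0$.
\end{proposition}

\begin{proof}
After extraction, $B_n\wto B$ and $B_n'\wto B'$ in $\VV$, $H_n\wto H$ in $\EE$, and $\sigma_n\to\sigma\ge0$. Let $u$ solve \eqref{U} for the datum $d$. By the definition of $\Delta$ and Lemma \ref{COMP} for the constant sequence $d$, we have $u(T)=0$. Dividing the expansion of Lemma \ref{EXP} by $\sigma_n^2$ gives in the same way
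\begin{equation}\label{LIM}
\frac{J_n'(B_n)[B_n'-B_n]}{\sigma_n^2}+\frac\lambda2+q_B(H,u)\to0 .
\end{equation}
The first term is nonnegative, so $\frac\lambda2+q_B(H,u)\le0$. In particular $H\ne0$.

It remains to bound $H_n$ in $\HH$. This is trivial if $\sigma>0$, so let $\sigma=0$. Then $B'=B$ and $u=U_BH$. Since $J_n\to J$ uniformly on $\BB$, the sequence $(B_n)$ is minimizing for $J$. Hence $B$ is a minimizer of $J$ and $\|B_n\|_\EE\to\|B\|_\EE$. Thus $B_n\to B$ strongly in $\EE$, and $J_n'(B_n)\to J'(B)$ in $\EE^*$. It follows that the multipliers of Lemma \ref{MULT} converge, $\mu_n\to\mu$.

As $0<\|H\|_\EE\le1$, Lemma \ref{JAC} excludes $\mu=0$. So $\mu>0$, and therefore $B\ne0$. Write $H_n=H_n^\perp+s_nB_n$ with $H_n^\perp$ orthogonal to $B_n$ in $\HH$. By \eqref{LIM} and Lemma \ref{MULT}(b), $H_n^\perp$ is bounded in $\HH$. Since $|s_n|\,\|B_n\|_\EE\le1+\|H_n^\perp\|_\HH$, the numbers $s_n$ are bounded as well.
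\end{proof}

\section{Detection of the field by fast particles}

Fix $d=(\fo,f_d)\in\DD$. Let $e_1,e_2,e_3$ be the standard basis of $\RR^3$. We use three shells of velocities,
\[
\mathcal A=\bigcup_{i=1}^3\{w\in\RR^3\mid 2i-1<|w|<2i\},\qquad e(w)=e_i\ \text{ on the $i$-th shell}.
\]
Choose nonnegative functions $\varphi_1,\varphi_2\in C_c^\infty(\RR^3)$ with
\[
\varphi_1(x)=1\ \text{ for }|x|\le14T,\qquad \varphi_2(w)=7+w_i\ \text{ for }2i-\tfrac54\le|w|\le2i+\tfrac14,\quad i=1,2,3.
\]
For $M\ge1$ and $\eps>0$ we define the perturbed datum
\[
d^{M,\eps}=(\fo+\eps F_M,\,f_d),\qquad F_M(x,v)=\varphi_1(x/M)\,\varphi_2(v/M).
\]

There are a constant $A$, \textit{independent of $M$}, and numbers $\eps_M\in\,]0,1]$ with the following property. If $\eps\le\eps_M$, then $\Delta(d^{M,\eps},d)\le1/M$, and the electric fields $E_1,E_2$ induced by $d^{M,\eps}$ and any $B_1,B_2\in\BB$ satisfy
\begin{equation}\label{EA}
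\|E_k\|_\infty+\|E_k\|_\HH\le A,\qquad \|E_1-E_2\|_{L^2(Q_T)}\le A\|B_1-B_2\|_\HH .
\end{equation}
Indeed, for $d$ itself such bounds follow from \eqref{POT} and Lemma \ref{EST}. For fixed $M$ we have $d^{M,\eps}\to d$ as $\eps\to0$, and all states are supported in one ball. By Corollary \ref{DEL}(a) and \eqref{POT}, the bounds persist for small $\eps$ if the constant is increased by one.

For $r\ge1$ let $\Omega_r=\,]0,T[\times\{|y|<r\}\times\mathcal A$. A point $(\tau,y,w)\in\Omega_r$ labels the free particle that passes through $y$ at time $\tau$ with velocity $Mw$. We put
\[
I_MH(\tau,y,w)=e(w)\cdot\int_0^TMw\times H\big(t,y+(t-\tau)Mw\big)\dd t .
\]

\begin{proposition}\label{FAST}
For every $r\ge1$ there are $C_r,M_r>0$ such that the following holds. Let $M\ge M_r$ and $\eps\le\eps_M$, and let $S$ belong to $d^{M,\eps}$. Then for all $B_1,B_2\in\BB$ and $H=B_1-B_2$,
\[
\int_{\Omega_r}|I_MH|\le C_r\Big(M^{-1/12}\|H\|_\HH+\eps^{-1}\|S(B_1)-S(B_2)\|\Big).
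\]
\end{proposition}

\begin{proof}
In this proof $C$ depends only on $r,T,K,A$, and $M$ is large in terms of these and of the support of $\fo$. For $(\tau,y,w)\in\Omega_r$ let
\[
X_0(t)=y+(t-\tau)Mw,\qquad V_0(t)=Mw,\qquad z_T=(X_0(T),V_0(T)).
\]
For $k=1,2$ let $(X_k,V_k)$ be the characteristic of the fields $E_k,B_k$ that takes the value $z_T$ at time $T$. We set
\[
Y_k=X_k-(t-\tau)V_k,\qquad \eta=V_1-V_2,\qquad \zeta=Y_1-Y_2 .
\]
Then $Y_k(T)=y$ and $\dot Y_k=-(t-\tau)\dot V_k$.

\smallskip
\textit{Step 1: What the final state records.} The magnetic force does not change the speed. Hence $\big||V_k(t)|-M|w|\big|\le AT\le M/4$. In particular $|V_k|\le7M$ and $|X_k(0)|\le r+13MT\le14MT$. At the starting point of the characteristic, $\fo$ therefore vanishes and $F_M=7+e(w)\cdot V_k(0)/M$. Consequently
\[
\big(S(B_1)-S(B_2)\big)(z_T)=\frac\eps M\,e(w)\cdot\eta(0).
\]
For fixed $\tau$ the map $(y,w)\mapsto z_T$ is linear with determinant $M^3$. By the Cauchy-Schwarz inequality,
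\begin{equation}\label{REC}
\int_{\Omega_r}|e(w)\cdot\eta(0)|\le C\eps^{-1}\|S(B_1)-S(B_2)\| .
\end{equation}

\textit{Step 2: Dispersion.} For $k=0,1,2$ let $t_k\in[0,T]$ be the least time such that $|Y_k-y|\le1$ on $[t_k,T]$. Note that $t_0=0$. For a function $h\ge0$ on $Q_T$ define
\[
[h]_k=\Big(\int_{t_k}^TM\big(1+M|t-\tau|\big)^{3/2}\,h(t,X_k(t))^2\dd t\Big)^{1/2}.
\]
The Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
\int_{t_k}^TM\,h(t,X_k)\dd t\le2[h]_k,\qquad \int_{t_k}^TM|t-\tau|\,h(t,X_k)\dd t\le CM^{-1/4}[h]_k .
\end{equation}
We claim that
\begin{equation}\label{DISP}
\int_{\Omega_r}[h]_k^2\le C\|h\|_{L^2(Q_T)}^2 .
\end{equation}
Fix $t$ and $\tau$. The map $(y,w)\mapsto(X_k(t),V_k(t))$ is injective and multiplies volumes by $M^3$, because the flow preserves measure. If $t\ge t_k$, the image point $(x,v)$ satisfies $|v|\le7M$ and $|x-(t-\tau)v|\le r+1$. For given $x$, these velocities form a set of measure at most $CM^3(1+M|t-\tau|)^{-3}$. Thus the left-hand side of \eqref{DISP} is at most
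\[
C\int_{Q_T}h(t,x)^2\int_0^TM\big(1+M|t-\tau|\big)^{-3/2}\dd\tau\dd(t,x).
\]
The inner integral is at most $4$, which proves the claim.

\smallskip
\textit{Step 3: Most characteristics are almost straight.} Let $\MM$ be the Hardy-Littlewood maximal operator in $x$. It is bounded on $L^2$, and every $b\in C^1(\RR^3)$ satisfies
\begin{equation}\label{MAX}
|b(x)-b(x')|\le C|x-x'|\big(\MM(Db)(x)+\MM(Db)(x')\big),
\end{equation}
see \cite{stein,crippa-delellis}. We put
\begin{align*}
m&=|B_1|+|B_2|+|E_1|+|E_2|+\MM(D_xB_2)+\MM(D_xE_2),\\
h&=|H|+|E_1-E_2|+\MM(D_xH).
\end{align*}
By \eqref{EA}, $\|m\|_{L^2(Q_T)}\le C$ and $\|h\|_{L^2(Q_T)}\le C\|H\|_\HH$. Let $G\subset\Omega_r$ be the set on which $[m]_1+[m]_2\le M^{1/12}$. By \eqref{DISP},
\begin{equation}\label{BAD}
|\Omega_r\setminus G|\le CM^{-1/6}.
\end{equation}
We have $|\dot V_k|\le7M\,m(t,X_k)$ for $k=1,2$. On $G$, \eqref{CS} therefore gives $|Y_k-y|\le CM^{-1/6}<1$ on $[t_k,T]$. By continuity $t_k=0$. Using \eqref{CS} again, we obtain on $G$
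\begin{equation}\label{STR}
|V_1-Mw|\le CM^{1/12},\qquad |X_1-X_0|\le CM^{-1/6}+CM^{1/12}|t-\tau| .
\end{equation}

\textit{Step 4: Comparison of the two characteristics on $G$.} We have $\eta(T)=\zeta(T)=0$, $\dot\zeta=-(t-\tau)\dot\eta$ and
\[
\dot\eta=V_1\times H(t,X_1)+(E_1-E_2)(t,X_1)+\varrho,
\]
where
\[
\varrho=V_1\times\big(B_2(t,X_1)-B_2(t,X_2)\big)+\eta\times B_2(t,X_2)+E_2(t,X_1)-E_2(t,X_2).
\]
Let $\bar\eta$ and $\bar\zeta$ be the maxima of $|\eta|$ and $|\zeta|$ on $[0,T]$. Since $X_1-X_2=\zeta+(t-\tau)\eta$, inequality \eqref{MAX} yields
\[
|\varrho|\le C\big(M\bar\zeta+(1+M|t-\tau|)\bar\eta\big)\big(m(t,X_1)+m(t,X_2)\big).
\]
Hence, by \eqref{CS},
\[
\int_0^T|\varrho|\dd t\le C\big(M^{1/12}\bar\zeta+M^{-1/6}\bar\eta\big),\qquad \int_0^T|t-\tau||\varrho|\dd t\le CM^{-1/6}(\bar\zeta+\bar\eta).
\]
Integrating the equations for $\eta$ and $\zeta$ now gives
\[
\bar\eta\le C\big([h]_1+M^{1/12}\bar\zeta+M^{-1/6}\bar\eta\big),\qquad
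\bar\zeta\le C\big(M^{-1/4}[h]_1+M^{-1/6}(\bar\zeta+\bar\eta)\big).
\]
For large $M$ it follows that $\bar\eta\le C[h]_1$ and $\bar\zeta\le CM^{-1/6}[h]_1$. Thus
\[
\int_0^T|\varrho|\dd t\le CM^{-1/12}[h]_1 .
\]

\textit{Step 5: Conclusion.} On $G$ we have $\int_0^T|E_1-E_2|(t,X_1)\dd t\le2M^{-1}[h]_1$. Moreover, \eqref{STR}, \eqref{MAX} and \eqref{CS} give
\[
\int_0^T\big|V_1\times H(t,X_1)-Mw\times H(t,X_0)\big|\dd t\le CM^{-1/6}\big([h]_0+[h]_1\big).
\]
Since $\eta(0)=-\int_0^T\dot\eta\dd t$, we conclude that
\[
|I_MH|\le|e(w)\cdot\eta(0)|+CM^{-1/12}\big([h]_0+[h]_1\big)\quad\text{on }G.
\]
Outside $G$ we simply use $|I_MH|\le12[h]_0$. By \eqref{DISP} and \eqref{BAD}, this part contributes at most $CM^{-1/12}\|H\|_\HH$ to the integral. The assertion now follows from \eqref{REC} and \eqref{DISP}.
\end{proof}

As $M\to\infty$, the operator $I_M$ turns into an X-ray transform at fixed time, and this transform is injective.

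\begin{lemma}\label{XRAY}
Let $M_n\to\infty$, and let $H_n\in\VV$ converge weakly in $L^2(Q_T)$ to $H$. If $\int_{\Omega_r}|I_{M_n}H_n|\to0$ for every $r$, then $H=0$.
\end{lemma}

\begin{proof}
Let $\vartheta\in C_c^\infty(Q_T;\RR^3)$ be extended by zero, and put $a(w)=e(w)\times w$. We multiply $I_{M_n}H_n$ by $a(w)\cdot\vartheta(\tau,y)$, integrate, and substitute $s=M_n(t-\tau)$ and $x=y+sw$. This gives $\int_{Q_T}H_n\cdot\theta_n\to0$, where
\[
\theta_n(t,x)=\int_{\mathcal A}\int_\RR a(w)\,\big(a(w)\cdot\vartheta(t-s/M_n,x-sw)\big)\dd s\dd w .
\]
Suppose that $\vartheta$ vanishes for $|y|\ge r$. Then the integrand vanishes unless $|s|\ge(|x|-r)/6$. For fixed $s$ it is supported in a set of $w$ of measure at most $C(1+|s|)^{-3}$. Hence $|\theta_n|\le C(1+|x|)^{-2}$. By dominated convergence, $\theta_n$ tends in $L^2(Q_T)$ to the function $\theta$ obtained by omitting $s/M_n$. So $\int_{Q_T}H\cdot\theta=0$.

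The Fourier transform in $x$ is $\hat\theta(t,\xi)=\Gamma(\xi)\hat\vartheta(t,\xi)$ with
\[
\Gamma(\xi)=\frac{2\pi}{|\xi|}\int_{\mathcal A\cap\xi^\perp}a(w)\otimes a(w)\dd S(w).
\]
This matrix is positive definite. Indeed, if $b\cdot\Gamma(\xi)b=0$, then $e_i\cdot(w\times b)=0$ for all $w\perp\xi$ in the $i$-th shell. By homogeneity $w\times b=0$ for all $w\perp\xi$, so $b=0$. Since $|\Gamma(\xi)|\le C|\xi|^{-1}$, the function $\Gamma\hat H$ is locally integrable and tempered. As $\vartheta$ was arbitrary, $\Gamma\hat H=0$, and thus $H=0$.
\end{proof}

\begin{theorem}\label{DENSE}
For every $d\in\DD$ there is $M_0$ such that $d^{M,\eps}$ is regular for all $M\ge M_0$ and $0<\eps\le\eps_M$. In particular, $\OO$ is open and dense in $\DD$.
\end{theorem}

\begin{proof}
Otherwise there are $M_n\to\infty$ and $\eps_n\le\eps_{M_n}$ such that $\hat d_n=d^{M_n,\eps_n}$ is not regular. Let $\delta_n=\eps_n/n$. The property in Definition \ref{REG} fails with $\delta=\delta_n$ and $\Lambda=\delta_n^{-2}$. So there are data $d_n$ with $\Delta(d_n,\hat d_n)<\delta_n$, minimizers $B_n$ of $J_n$, and fields $B_n'\in\BB$ such that
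\[
J_n(B_n')-J_n(B_n)+\|S_n(B_n')-S_n(B_n)\|^2<\delta_n^2\sigma_n^2,\qquad\sigma_n=\|B_n'-B_n\|_\EE .
\]
We have $\Delta(d_n,d)\le\delta_n+1/M_n\to0$. By Proposition \ref{DEG}, $H_n=(B_n'-B_n)/\sigma_n\wto H\ne0$ in $\HH$ along a subsequence.

On the other hand, the final states for $\hat d_n$ satisfy $\|\hat S_n(B_n')-\hat S_n(B_n)\|\le2\delta_n\sigma_n$, by the definition of $\Delta$. For every $r$ and large $n$, Proposition \ref{FAST} yields
\[
\int_{\Omega_r}|I_{M_n}H_n|\le C_r\Big(M_n^{-1/12}\|H_n\|_\HH+\frac2n\Big)\to0 .
\]
Lemma \ref{XRAY} gives $H=0$, a contradiction. Density follows since $d^{M_0,\eps}\to d$ as $\eps\to0$.
\end{proof}

\section{Uniqueness of the optimal solution on arbitrary time intervals}

Let $(\fo,f_d)\in\DD$, and let $\PP\subset C_c^\infty(\RR^6)$ be a finite dimensional space with $L^2$-orthogonal projection $P$. The cost functional for the target $f_d+\phi$ is denoted by $J_\phi$. It differs from $J(B)-\langle\phi,S(B)\rangle$ by a term independent of $B$. The function
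\begin{equation}\label{W}
W(\phi)=\max_{B\in\BB}\big(\langle\phi,S(B)\rangle-J(B)\big),\qquad\phi\in\PP,
\end{equation}
is convex and Lipschitz continuous. For every minimizer $B$ of $J_\phi$, the vector $PS(B)$ is a subgradient of $W$ at $\phi$.

We use two classical facts on convex functions in finite dimensions. They are differentiable outside countably many Lipschitz hypersurfaces \cite{zajicek}. By Alexandrov's theorem, they have a second order Taylor expansion at almost every point \cite{evans-gariepy}.

\subsection{Uniqueness and quadratic growth for generic data}

\begin{theorem}\label{MAIN}
Let $T,\lambda,K>0$ and $\beta>3$ be arbitrary. Every point of the open and dense set $\OO\subset\DD$ has an open neighbourhood $\mathcal U$ and a finite dimensional space $\PP\subset C^\infty_c(\RR^6)$ with the following properties. Let $(\fo,f_d)\in\DD$, and consider all $\phi\in\PP$ with $(\fo,f_d+\phi)\in\mathcal U$.
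\begin{itemize}
\item[\textnormal{(a)}] For all such $\phi$ outside countably many Lipschitz hypersurfaces of $\PP$, the functional $J_\phi$ has exactly one minimizer $\bar B$ in $\BB$.
\item[\textnormal{(b)}] For almost all such $\phi$ there is $c>0$ with
\[
J_\phi(B)\ge J_\phi(\bar B)+c\,\|D_x(B-\bar B)\|_{L^2(Q_T)}^2\quad\text{for all }B\in\BB .
\]
\item[\textnormal{(c)}] For $\phi$ as in \textnormal{(b)} there is $c'>0$ such that, for every $\psi\in C^2_c(\RR^6)$, every minimizer $B$ of $J_{\phi+\psi}$ satisfies $\|D_x(B-\bar B)\|_{L^2(Q_T)}\le c'\|\psi\|$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $d\in\OO$, with $\delta$ and $\Lambda$ as in Definition \ref{REG}. We may assume that $\delta\le(16\Lambda)^{-1/2}$. Let $\mathcal U=\{\tilde d\mid\Delta(\tilde d,d)<\delta\}$. By Corollary \ref{DEL}(b) we can choose $\PP$ such that, for the datum $d$,
\[
\|(1-P)(S(B')-S(B))\|\le\delta\,\|B'-B\|_\EE,\qquad B,B'\in\BB.
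\]
For data in $\mathcal U$ the same inequality holds with $2\delta$. Since $4\delta^2\Lambda\le\frac14$, this part of \eqref{OBS} can be absorbed. From now on $S$ and $J_\phi$ refer to $(\fo,f_d+\phi)\in\mathcal U$. For every minimizer $\bar B$ of $J_\phi$ and every $B\in\BB$ we obtain
\begin{equation}\label{FIN}
\|B-\bar B\|_\EE^2\le2\Lambda\Big(J_\phi(B)-J_\phi(\bar B)+\|P(S(B)-S(\bar B))\|^2\Big).
\end{equation}

If $W$ is differentiable at $\phi$, then $PS(B)=\nabla W(\phi)$ for all minimizers $B$ of $J_\phi$. By \eqref{FIN} they coincide. This proves (a).

Suppose that $W$ has a second order expansion at $\phi$. As $W$ is Lipschitz continuous, there is $C_0>0$ such that
\[
W(\phi+\psi)\le W(\phi)+\langle\psi,S(\bar B)\rangle+C_0\|\psi\|^2\quad\text{for all }\psi\in\PP .
\]
Testing the maximum in $W(\phi+\psi)$ with any $B\in\BB$ gives
\[
J_\phi(B)-J_\phi(\bar B)\ge\langle\psi,S(B)-S(\bar B)\rangle-C_0\|\psi\|^2 .
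\]
For the best choice of $\psi$ the right-hand side equals $\|P(S(B)-S(\bar B))\|^2/(4C_0)$. Together with \eqref{FIN} this proves (b).

Finally, let $B$ minimize $J_{\phi+\psi}$. By (b) and Lemma \ref{EST},
\[
c\,\|B-\bar B\|_\EE^2\le J_\phi(B)-J_\phi(\bar B)\le\langle\psi,S(B)-S(\bar B)\rangle\le C\|\psi\|\,\|B-\bar B\|_\EE ,
\]
which is (c).
\end{proof}

\begin{remark}
The growth in \textnormal{(b)} is global and is obtained without any second order assumption. In \textnormal{\cite[Thm.\,34]{knopf}}, local growth is derived from coercivity of $J''$ in the norm of $\VV$. By Lemma \ref{EXP} the second variation is bounded by $C\|H\|_\EE^2$, so only the weaker norm of $\EE$ is available for such a condition.
\end{remark}

\subsection{Uniqueness for a prescribed initial datum}\label{SECEV}

If $\fo$ must not be changed, the multipliers can be identified by varying the weights in the constraint.

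\begin{theorem}\label{EVERY}
Let $T,\lambda>0$, $L>1$ and $(\fo,f_d)\in\DD$ be arbitrary. There is a finite dimensional space $\PP\subset C_c^\infty(\RR^6)$ with the following property. For almost every $(K,\kappa)\in\,]1/L,L[^2$ and almost every $\phi\in\PP$ with $\|\phi\|_{C^2_b}<L$, the functional $J_\phi$ has exactly one minimizer in $\mathbb B_{K,\kappa}$.
\end{theorem}

\begin{proof}
All sets $\mathbb B_{K,\kappa}$ in question lie in $\mathbb B_{L^2}$. Let $R$ be the radius of Proposition \ref{KN}(a) for this ball. We only consider $\phi\in C_c^\infty(\{|z|<R\})$ with $\|\phi\|_{C^2_b}<L$. Then the constants below do not depend on $\phi$, $K$ or $\kappa$.

\smallskip
\textit{Step 1: Backward stability.} Let $B$ minimize $J_\phi$ on $\mathbb B_{K,\kappa}$, with multiplier $\mu$. Put $a=\mu/\|B\|_\WW$ and $b=\mu\kappa/\|B\|_\HH$, and $a=b=0$ if $\mu=0$. We use Lemma \ref{MULT}(a) and the inequality $s\le s^2/(2s_0)+s_0/2$, which is an equality for $s=s_0$. They show that $B$ minimizes
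\begin{equation}\label{SEP}
X\mapsto J_\phi'(B)[X]+\frac a2\|X\|_\WW^2+\frac b2\|X\|_\HH^2\quad\text{on }\VV.
\end{equation}
Let $B_1,B_2$ be two minimizers with the same pair $(a,b)$. Let $H=B_2-B_1$ and $H_t=H\mathbf 1_{[t,T]}$. In \eqref{SEP} we compare $B_1$ with $B_1+H_t$ and $B_2$ with $B_2-H_t$, and we add the two inequalities. The squared norms are integrals over time, so they cancel. What remains is
\begin{equation}\label{MON}
\lambda\int_t^T|H|_1^2\dd s\le\int_t^T\!\!\int(j_{B_1}-j_{B_2})\cdot H\dd x\dd s .
\end{equation}
Put $u=f_{B_2}-f_{B_1}$ and $\gamma=g_{B_2}-g_{B_1}$. Then $\gamma(T)=u(T)$ and
\begin{align*}
\LL_{B_1}\gamma&=-(E_u+v\times H)\cdot\delv g_{B_2}+\chi\big(\Phi_{f_{B_1},\gamma}-\Phi_{g_{B_2},u}\big),\\
j_{B_2}-j_{B_1}&=\int\big(\gamma\;v\times\delv f_{B_1}-u\;v\times\delv g_{B_2}\big)\dd v .
\end{align*}
By Lemma \ref{EST}(a), \eqref{POT}, \eqref{EN} and Gronwall's lemma,
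\[
\|(j_{B_1}-j_{B_2})(s)\|_{L^2}\le C\big(\|u(s)\|+\|\gamma(s)\|\big)\le C\Big(\|u(T)\|+\int_s^T|H|_1\Big).
\]
We insert this in \eqref{MON}. Lemma \ref{VOL} then gives $\|H\|_\EE\le C_1\|S(B_2)-S(B_1)\|$.

By Corollary \ref{DEL}(b) we can choose $\PP\subset C_c^\infty(\{|z|<R\})$ such that
\[
C_1\|(1-P)(S(B')-S(B))\|\le\tfrac12\|B'-B\|_\EE,\qquad B,B'\in\mathbb B_{L^2}.
\]
Consequently, two minimizers with the same values of $a$, $b$ and $PS(B)$ are equal.

\smallskip
\textit{Step 2: Identification of these values.} Let
\[
V(\phi,K,\kappa)=\min_{B\in\mathbb B_{K,\kappa}}\big(J(B)-\langle\phi,S(B)\rangle\big).
\]
If $B\in\mathbb B_{K,\kappa}$, then $\min\{1,K'/N_{\kappa'}(B)\}\,B\in\mathbb B_{K',\kappa'}$. Since $J$ and $S$ are Lipschitz continuous on $\mathbb B_{L^2}$, so is $V$ on the range under consideration. By Rademacher's theorem \cite{evans-gariepy}, $V$ is differentiable almost everywhere.

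Let $(\phi,K,\kappa)$ be a point of differentiability and $B$ a corresponding minimizer. For nearby parameters we use the competitor $K'B/N_{\kappa'}(B)$ if $N_\kappa(B)=K$. Otherwise we use $B$ itself, and in that case $\mu=0$. This gives a differentiable function that touches $V$ from above at $(\phi,K,\kappa)$. Since $J_\phi'(B)[B]=-\mu K$, we obtain in both cases
\[
\nabla_\phi V=-PS(B),\qquad\partial_KV=-\mu,\qquad\partial_\kappa V=\mu\|B\|_\HH .
\]
So all minimizers share the values $PS(B)$ and $\mu$. If $\mu>0$, they also share $\|B\|_\HH$ and $\|B\|_\WW=K-\kappa\|B\|_\HH$. Hence they share $(a,b)$, and by Step 1 they coincide. Fubini's theorem completes the proof.
\end{proof}

\begin{remark}
Theorems \ref{MAIN} and \ref{EVERY} remain true if only divergence free fields are admitted. One replaces $\VV$ by the corresponding subspace and $\EE$ by its closure. Both are invariant under multiplication by $\mathbf 1_{[t,T]}$, and the proofs are unchanged.
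\end{remark}

\subsection{Existence of exceptional targets}

We finally show that uniqueness cannot hold for all targets.

\begin{theorem}\label{NONU}
Let $T,\lambda,K>0$, and let $\fo\in C^2_c(\RR^6)$ be nonnegative and not identically zero. Then there is a target $f_d\in C_c^\infty(\RR^6)$ for which \eqref{OP} has two minimizers with different final states.
\end{theorem}

\begin{proof}
Assume the contrary. Let $\PP\subset C_c^\infty(\RR^6)$ be finite dimensional and define $W$ by \eqref{W} with $f_d=0$. For each $\phi$, all minimizers $B$ of $J_\phi$ have the same vector $PS(B)$. By Lemma \ref{COMP} this subgradient depends continuously on $\phi$. Hence $W$ is differentiable, and $\nabla W$ takes values in the compact set $PS(\BB)$.

Let $B_1,B_2\in\BB$ and $p=\frac12(S(B_1)+S(B_2))$. The function $W(\phi)-\langle\phi,p\rangle$ is bounded from below. For $s>0$ let $\phi_s$ minimize $W(\phi)-\langle\phi,p\rangle+s\|\phi\|^2$. Then $s\|\phi_s\|^2$ is bounded, so $\nabla W(\phi_s)=Pp-2s\phi_s\to Pp$ as $s\to0$. Thus $Pp\in PS(\BB)$. Since $\PP$ was arbitrary and $S(\BB)$ is compact, $p\in S(\BB)$. But $S(\BB)$ lies on the sphere of radius $\|\fo\|$ in $L^2(\RR^6)$. Therefore $S(B_1)=S(B_2)$, and $S$ is constant on $\BB$.

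Let $f_0$ be the state for the zero field. With $B$, also $B\mathbf 1_{[0,t]}$ is admissible, and its final state is $f_0(T)$. Lemma \ref{EST}(a), applied forwards on $[0,t]$ and backwards on $[t,T]$, gives $f_B(t)=f_0(t)$ for all $t$. Hence $(v\times B)\cdot\delv f_0=0$ for all $B\in\BB$. This means that $f_0$ is radially symmetric in $v$, so $\int x\cdot v\,f_0\dd z=0$ for all $t$. However, with $\rho=\int f_0\dd v$, equation \eqref{VP} implies
\[
\frac{\mathrm d}{\mathrm dt}\int x\cdot v\,f_0\dd z=\int|v|^2f_0\dd z+\frac12\iint\frac{\rho(t,x)\rho(t,y)}{|x-y|}\dd x\dd y>0 .
\]
This is a contradiction.
\end{proof}

\end{document}
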